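\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem*{rems*}{Remarks}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Ran}{Ran}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\dist}{dist}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\gA}{\mathfrak{A}}
\newcommand{\gB}{\mathfrak{B}}
\newcommand{\bK}{\mathbf{K}}

\begin{document}
\title[Floquet Hamiltonians with shrinking gaps]{Floquet Hamiltonians with shrinking gaps:\\ absolutely continuous spectrum at every frequency}
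\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider Floquet Hamiltonians $-i\partial_t+H+V(\omega t)$, where $H$ is semibounded with discrete spectrum $h_1\le h_2\le\dots$. Suppose that $h_{n+1}-h_n=O((\log h_n)^{-a})$ for some $a>2$; this covers $h_n=n^\alpha$ for all $0<\alpha<1$. We prove that there are bounded Hermitian operators $V_1,V_2$ such that, for $V(\theta)=\beta(V_1\cos\theta+V_2\sin\theta)$, the absolutely continuous spectrum is $\R$ for every $\omega>0$ and every $\beta\ne0$. The mean energy grows linearly up to a logarithm. There are also arbitrarily small analytic $V$ for which the spectrum is purely absolutely continuous for almost every $\omega$. Thus the quantum KAM theorem fails for shrinking gaps, whichever frequencies are excluded. The same mechanism gives absolutely continuous Floquet spectrum for $-\partial_x^2+|x|^\gamma+\beta\cos(x-\omega t)$, with $0<\gamma<1$, at all $\omega>0$ and $\beta\neq0$.
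\end{abstract}
\maketitle

\section{Introduction}

This paper concerns the stability of a confined quantum system under a weak periodic force. Let the Hamiltonian be $H+V(\omega t)$, where $H$ has discrete spectrum. The long time behaviour is governed by the Floquet Hamiltonian or, equivalently, by the monodromy operator \cite{How74,Yaj}. States in the point spectral subspace have precompact trajectories, while the others escape, at least in part, to high energies \cite{EV}. The basic question is whether such an escape can occur when the frequency has not been tuned to the system.

For growing gaps between the eigenvalues of $H$ the answer is essentially no. Howland \cite{How89} excluded absolutely continuous spectrum for bounded $V$ that are smooth in time; see also \cite{Nen93a,Joye}. The quantum KAM method of Bellissard \cite{Bel} and Combescure \cite{Com} yields pure point spectrum for small $V$ and most $\omega$. In \cite{DS} this was proved for gaps growing like any power of $n$, assuming only that $V$ is bounded and sufficiently differentiable in time. Duclos, Lev, \v S\v tov\'\i\v cek and Vittot \cite{DLSV} lowered the regularity and admitted degenerate levels, noting how much the usual gap conditions restrict the applications. Related theorems treat unbounded perturbations \cite{BG} and potentials on tori \cite{EK}.

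Shrinking gaps are common in weakly confining wells and in systems with several degrees of freedom. The known results for them also point towards stability, but they require the matrix entries of $V$ to decay away from the diagonal. Under such assumptions Howland \cite{How98} excluded absolutely continuous spectrum, and \cite{BJ,DLS} bounded the growth of energy. The examples of instability closest to our subject \cite{GY,Del,Mas} rely on an exact resonance between $\omega$ and equidistant levels. These works leave open whether a gap condition is really needed, and whether instability can always be avoided by discarding a small set of frequencies.

We show that it cannot. Every $H$ whose gaps shrink at a modest logarithmic rate is destabilised by a single bounded monochromatic perturbation, at all frequencies and all nonzero couplings. For $h_n=n^\alpha$ this places the boundary of the KAM and Howland theories exactly at $\alpha=1$. A further small perturbation removes all singular spectrum for almost every frequency. We also obtain the instability for an explicit Schr\"odinger operator with a bounded potential.

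The mechanism is a Thouless pump \cite{Tho}. A travelling periodic potential carries a Bloch band with it, whatever its speed. If the band is carried up a slope which flattens out, the total loss by Landau--Zener tunnelling is finite, and the monodromy operator acquires a nonzero index. We then embed such a pump into an arbitrary spectrum with shrinking gaps. Three of our tools are adapted from earlier work: the index criterion of Asch, Bourget and Joye \cite{ABJ}, Nenciu's almost invariant subspaces \cite{Nen91,Nen93b}, and an iteration from the theory of irregular sampling \cite{FG}.

The results are stated in Section \ref{S:main}. Section \ref{S:index} contains the index criterion. The pump is constructed in Sections \ref{S:bloch} and \ref{S:pump}, and the embedding in Section \ref{S:embed}. Theorems \ref{T:main} and \ref{T:pure} are proved in Sections \ref{S:proof1} and \ref{S:proof2}. Section \ref{S:concl} discusses what remains open. Two technical lemmas are deferred to the appendices.

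\section{Main theorems}\label{S:main}

Let $H$ be a self-adjoint operator in a separable Hilbert space $\HH$, bounded below and with discrete spectrum. Its eigenvalues $h_1\le h_2\le\dots\to\infty$ are repeated according to multiplicity. Let $V(\theta)$ be a continuous $2\pi$-periodic family of bounded Hermitian operators. For $\omega>0$ set $T=2\pi/\omega$ and
\[
\bK=-i\partial_t+H+V(\omega t)\quad\text{in }\KK=L^2([0,T],\HH),
\]
with periodic boundary conditions. We write $U(t,s)$ for the propagator and $U=U(T,0)$ for the monodromy operator. The operator $e^{-iT\bK}$ is multiplication by $U(t,0)\,U\,U(0,t)$, so $\bK$ and $U$ have the same spectral types.

A vector $\psi$ is \emph{wandering} if its orbit $\{U^n\psi\}_{n\in\Z}$ is orthonormal. We say that $U$ has a \emph{Lebesgue component of multiplicity $m$} if it has $m$ wandering vectors with mutually orthogonal orbits. If $m\ge1$ this implies $\Spec_{\rm ac}\bK=\R$.

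Our only assumption on the spectrum of $H$ is
\begin{equation}\label{gap}
h_{n+1}-h_n=O\big((\log h_n)^{-a}\big)\quad\text{for some }a>2 .
\end{equation}

\begin{thm}\label{T:main}
Assume \eqref{gap}. There exist bounded Hermitian operators $V_1,V_2$ such that the following holds for
\[
V(\theta)=\beta\,(V_1\cos\theta+V_2\sin\theta),
\]
for every real $\beta\ne0$ and every $\omega>0$.
\begin{itemize}
\item[(i)] $U$ has a Lebesgue component of infinite multiplicity.
\item[(ii)] For all $\varphi$ outside a proper closed subspace of $\HH$ there is $c>0$ such that, for all large $N$,
\[
\frac1N\sum_{n=1}^N\big\|(H-h_1)^{1/2}U^n\varphi\big\|^2\ge \frac{cN}{(\log N)^a}.
\]
\end{itemize}
\end{thm}

\begin{thm}\label{T:pure}
Assume \eqref{gap} and let $\varepsilon>0$. There exists a Hermitian family $V(\theta)=\sum_k\hat V_ke^{ik\theta}$ with $\sum_ke^{|k|}\|\hat V_k\|<\varepsilon$ such that $\Spec_{\rm ac}\bK=\R$ for every $\omega>0$, and the spectrum of $\bK$ is purely absolutely continuous for almost every $\omega>0$.
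\end{thm}

\begin{rems*}
1) Let $h_n=n^\alpha$. For $0<\alpha<1$ both theorems apply. For $\alpha>1$ both are false: there is no absolutely continuous spectrum by \cite{How89}, and the spectrum is pure point for small coupling and most $\omega$ by \cite{DS}.

2) The rate in (ii) is optimal up to the logarithm. Indeed, the expectation of $H+V(\omega t)$ changes at a rate at most $\omega\sup\|V'\|\,\|\varphi\|^2$.

3) For almost every $\omega$ in Theorem \ref{T:pure}, $U^n\varphi\to0$ weakly for all $\varphi$. So the energy of every nonzero state tends to infinity.

4) Condition \eqref{gap} holds for $-\partial_x^2+|x|^\gamma$ with $0<\gamma<2$, and for the planar harmonic oscillator with a Diophantine ratio of frequencies.
\end{rems*}

We close this section with a model in which the perturbation is an explicit potential. Let $\Phi$ be a real, continuous, polynomially bounded function on $\R$ which is $C^2$ on some half-line $[x_0,\infty)$ and satisfies
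\begin{equation}\label{slope}
\lim_{x\to+\infty}\Phi'(x)\log x=0,\qquad\sum_{n\ge x_0}\ \max_{[n,n+1]}|\Phi''|<\infty .
\end{equation}

\begin{thm}\label{T:wave}
Let $\Phi$ be as above and bounded below. Let $W$ be real, continuous, $2\pi$-periodic and not constant. For every $\beta\ne0$ and $\omega>0$, the monodromy operator of
\[
-\partial_x^2+\Phi(x)+\beta W(x-\omega t)\quad\text{in }L^2(\R)
\]
has a Lebesgue component. It has one of multiplicity $m$ whenever the $m$-th gap of $-\partial_x^2+\beta W$ is open. For all $\varphi$ outside a proper closed subspace there is $c>0$ such that
\[
\liminf_{N\to\infty}\frac1N\sum_{n=1}^N\|1_{\{x>cN\}}U^n\varphi\|^2>0 .
\]
\end{thm}

In particular one may take $\Phi(x)=|x|^\gamma$, $0<\gamma<1$, and $W=\cos$. All gaps of the Mathieu operator are open \cite[\S XIII.16]{RS}, so the absolutely continuous spectrum then has infinite multiplicity.

\section{An index criterion}\label{S:index}

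Scalar products are antilinear in the first argument. We denote the trace norm by $\|\cdot\|_1$ and the Hilbert--Schmidt norm by $\|\cdot\|_2$. The relation $X\equiv Y$ means that $X-Y$ is of trace class. The projection onto the singular spectral subspace is $P_{\rm s}$. The letters $C$ and $c$ denote positive constants which may change from line to line.

The first lemma is Pearson's theorem \cite{Pea} in discrete time.

\begin{lem}\label{L:pearson}
Let $U_0$ and $U$ be unitary, let $J$ be a bounded map between their Hilbert spaces, and suppose $D=UJ-JU_0\equiv0$. Let $f$ satisfy $\sum_{n\in\Z}|\langle g,U_0^nf\rangle|^2\le M^2\|g\|^2$ for all $g$. Then $\psi=\lim_{n\to+\infty}U^{-n}JU_0^nf$ exists, and $\|\psi-Jf\|^2\le8M^2\|J\|\,\|D\|_1$.
\end{lem}

\begin{proof}
Put $f_n=U_0^nf$, $\psi_n=Jf_n$ and $c_n^d=\langle U^d\psi_n,\psi_{n+d}\rangle$ for $d\ge0$. Since $U\psi_n=\psi_{n+1}+Df_n$,
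\[
c_n^d-c_{n+1}^d=\langle U^dDf_n,\psi_{n+d+1}\rangle+\langle U^{d+1}\psi_n,Df_{n+d}\rangle .
\]
Let $D=\sum_js_j|u_j\rangle\langle w_j|$ be the singular value decomposition. The Schwarz inequality gives $\sum_{l\ge n}|c_l^d-c_{l+1}^d|\le2\epsilon_n$, where
\[
\epsilon_n=M\|J\|\sum_js_j\Big(\sum_{l\ge n}|\langle w_j,f_l\rangle|^2\Big)^{1/2}\longrightarrow0 .
\]
For fixed $d$, the quantity $\|U^d\psi_n-\psi_{n+d}\|^2=c_n^0+c_{n+d}^0-2\Re c_n^d$ tends to zero, because $Df_n\to0$. Summing its increments shows that it is at most $8\epsilon_n$, uniformly in $d$. Finally, $\epsilon_0\le M^2\|J\|\|D\|_1$.
\end{proof}

\begin{cor}\label{C:usc}
Let $U_j,U$ be unitary, $\|U_j-U\|_1\to0$ and $\varphi_j\to\varphi$. Then $\limsup_j\|P_{\rm s}(U_j)\varphi_j\|\le\|P_{\rm s}(U)\varphi\|$.
\end{cor}

\begin{proof}
Let $f$ have a bounded spectral density for $U$. Lemma \ref{L:pearson} with $J=1$ gives vectors $\psi_j\to f$ whose spectral measure for $U_j$ equals that of $f$ for $U$. So the upper limit is at most $\|\varphi-f\|$. Such $f$ are dense in the absolutely continuous subspace of $U$.
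\end{proof}

We shall use the following fact from \cite{ASS}. If $\Pi\equiv\Pi'$ are orthogonal projections, then
\begin{equation}\label{ass}
\Tr(\Pi'-\Pi)=\dim(\Ran\Pi'\cap\Ker\Pi)-\dim(\Ran\Pi\cap\Ker\Pi') .
\end{equation}
The next proposition is a two-space version of \cite[Theorem 2.1]{ABJ}.

\begin{prop}\label{P:index}
Let $U_c$ and $U$ be unitary in $\HH_c$ and $\HH$. Let $\Pi$ be an orthogonal projection in $\HH_c$ such that $U_c^*\Pi U_c-\Pi$ is of trace class, with trace $m>0$. Let $J:\HH_c\to\HH$ be bounded, with
\[
(J^*J-1)\Pi\equiv0,\qquad(UJ-JU_c)\Pi\equiv0 .
\]
Then $U$ has a Lebesgue component of multiplicity $m$. Moreover, for every $\varphi$ outside a proper closed subspace of $\HH$ there is $\delta>0$ such that
\begin{equation}\label{escape}
\liminf_{N\to\infty}\frac1N\sum_{n=1}^N\|(1-Q_N)U^n\varphi\|^2>0
\end{equation}
whenever $Q_N$ are orthogonal projections with $\|Q_NJ\Pi\|_2^2\le\delta N$ for large $N$.
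\end{prop}

\begin{proof}
Let $S_0=\Pi U_c\Pi$, acting in $\Ran\Pi$. Since $[U_c,\Pi]\equiv0$ we have $S_0^*S_0\equiv S_0S_0^*\equiv1$. By \eqref{ass}, $\dim\Ker S_0^*-\dim\Ker S_0=m$. The polar decomposition therefore gives an isometry $S\equiv S_0$ of $\Ran\Pi$ with $\dim\Ker S^*=m$. On $\Ran\Pi$ we have $UJ\equiv JS$.

Let $f^1,\dots,f^m$ be an orthonormal basis of $\Ker S^*$. The vectors $f^i_n=S^nf^i$, $n\ge0$, are orthonormal. Let $U_0$ be the shift in $\ell^2(\Z,\C^m)$. Let $J_0$ map the basis vector with index $(n,i)$ to $Jf^i_n$ if $n\ge0$, and to zero otherwise. Then $UJ_0\equiv J_0U_0$, so $\psi^i=\lim U^{-n}Jf_n^i$ exists by Lemma \ref{L:pearson}. As $(J^*J-1)\Pi$ is compact,
\[
\langle U^l\psi^i,\psi^j\rangle=\lim_n\langle Jf^i_{n+l},Jf^j_n\rangle=\delta_{l0}\delta_{ij} .
\]
This proves the first claim.

Now let $\|\varphi\|=1$ and suppose $\kappa=|\langle\varphi,U^l\psi^1\rangle|>0$ for some $l$. As $n\to\infty$,
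\[
\|(1-Q_N)U^n\varphi\|\ge\kappa-\|Q_NU^{n+l}\psi^1\|\ge\kappa-\|Q_NJf^1_{n+l}\|-o(1).
\]
Since $\sum_n\|Q_NJf_n^1\|^2\le\delta N$, the mean over $n\le N$ is at least $\kappa-\sqrt\delta-o(1)$. Any $\delta<\kappa^2$ will do.
\end{proof}

\section{Bloch bands in a weak uniform field}\label{S:bloch}

Let $p=-i\partial_x$, and let $\sigma_j$ be the Pauli matrices. We treat two models in $L^2(\R,\C^d)$ together:
\begin{itemize}
\item[(S)] $d=1$, $H_0=p^2$, and $W$ as in Theorem \ref{T:wave};
\item[(D)] $d=2$, $H_0=v\sigma_3p$ with $v>\omega$, and $W(x)=\sigma_1\cos x$.
\end{itemize}
Fix $\beta\ne0$ and $\omega>0$. In a frame moving with velocity $\omega$, the Hamiltonian $H_0+\beta W(x-\omega t)$ becomes
\[
h=H_0-\omega p+\beta W(x).
\]

\begin{lem}\label{L:band}
The spectrum of $h$ has a nonempty bounded part which is isolated from the rest.
\end{lem}

\begin{proof}
By Borg's theorem \cite{Borg}, a Hill operator with a nonconstant potential has an open gap. In case (S), $h+\omega^2/4$ is unitarily equivalent to $p^2+\beta W$, and we take the spectrum below any open gap.

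In case (D) put $w(x)=\beta(v^2-\omega^2)^{-1/2}\cos x$, $D=\sigma_3p+w\sigma_1$ and $M=\diag(\sqrt{v-\omega},\sqrt{v+\omega})$. For real $E$,
\[
h-E=Me^{i\xi x}(D-\zeta)e^{-i\xi x}M,\qquad\xi=\frac{E\omega}{v^2-\omega^2},\quad\zeta=\frac{Ev}{v^2-\omega^2}.
\]
So $\Spec h$ is a dilate of $\Spec D$. The latter is symmetric, because $D$ anticommutes with $\sigma_2$. The operator $D^2=p^2+w^2+\sigma_2w'$ is the direct sum of the Hill operators $p^2+w^2\pm w'$. They differ by a translation by $\pi$, and their potentials are not constant. Choose $\zeta_0>0$ with $\zeta_0^2$ in an open gap of $D^2$. Then $\pm\zeta_0\notin\Spec D$, and $D$ has spectrum between these two points.
\end{proof}

Let $h(k)$ be the Bloch fibre of $h$, obtained by replacing $p$ by $p+k$ in $L^2(\R/2\pi\Z,\C^d)$. Fix a circle centred on the real axis which encloses exactly the part of the spectrum chosen above. Put $R=(h(k)-z)^{-1}$ and $P(k)=-\frac1{2\pi i}\oint R\,dz$. These operators are holomorphic for $k$ in
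\[
O_r=\{k\in\C;\ \dist(k,[0,1])<r\},\qquad r\le r_0,
\]
with $r_0$ small. The rank $m\ge1$ of $P(k)$ is constant. In case (S) it is the number of the chosen gap.

On the circle $\R/2\pi\Z$ set $\Lambda=1+p^2$ in case (S), and $\Lambda=e^{\sigma|p|}$ with a small $\sigma\in(0,1)$ in case (D). Then
\begin{equation}\label{weights}
\Lambda R\Lambda^{-1},\qquad\Lambda^{-1}R\Lambda,\qquad\Lambda P(k)\Lambda
\end{equation}
are bounded, uniformly for $k\in O_{r_0}$ and $z$ on the contour. In case (S) this is clear, as $\Lambda R$ and $R\Lambda$ are bounded.

In case (D) the first two bounds follow from $\|\Lambda W\Lambda^{-1}-W\|=O(\sigma)$. For the third, let $a_j$ be the norm of $p^j$ on $\Ran P(k)$. On this space $h(k)$ is uniformly bounded, and $(v\sigma_3-\omega)(p+k)=h(k)-\beta W$. The Leibniz rule gives $a_{j+1}\le C\sum_{i\le j}\binom ji a_i$, hence $a_j\le C^jj!$. So $\Lambda P(k)$ is bounded for small $\sigma$. Now use $P(k)=P(k)P(\bar k)^*$.

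Let $\gA_r$ be the algebra of holomorphic families $X(k)$, $|\Im k|<r$, such that $X(k+1)=e^{-ix}X(k)e^{ix}$ and
\[
\|X\|_{(r)}=\sup_{k\in O_r}\|\Lambda X(k)\Lambda\|<\infty .
\]
This norm is submultiplicative. We identify $X$ with the periodic operator in $L^2(\R,\C^d)$ whose kernel is $X(x,y)=\int_0^1e^{ik(x-y)}X(k;x,y)\,dk$. The commutator $[x,X]$ corresponds to $i\partial_kX$.

Let $\chi_n$ be the indicator of the cell $[2\pi n,2\pi n+2\pi)$. The operator $\Lambda^{-1}$ is of trace class, so a shift of the $k$-contour gives, for some $\kappa>0$,
\begin{equation}\label{decay}
\|\chi_jY\chi_n\|_1\le C\|X\|_{(r)}e^{-\kappa|j-n|}\quad\text{for }Y=X,\ pX,\ Xp .
\end{equation}
In case (D) the weight $\Lambda$ also makes the kernel holomorphic in $x$, and
\begin{equation}\label{holo}
|X(x,y)|\le C\|X\|_{(r)}e^{-\kappa|\Re x-y|}\quad\text{for }|\Im x|\le\sigma/2 .
\end{equation}

The following expansion is due to Nenciu \cite{Nen91,Nen93b}. We include a proof because we need it in the above norm.

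\begin{prop}\label{P:nenciu}
Let $r=r_0/4$. There are Hermitian $\Pi_l\in\gA_r$, with $\Pi_0=P$, such that for $l\ge1$
\begin{gather}
[h,\Pi_l]+[x,\Pi_{l-1}]=0,\qquad\Pi_l=\sum_{i=0}^l\Pi_i\Pi_{l-i},\label{rec}\\
\|\Pi_l\|_{(r)}+\|[x,\Pi_{l-1}]\|_{(r)}\le(C_0l)^l .\label{gevrey}
\end{gather}
\end{prop}

\begin{proof}
Put $Q=1-P$ and $I(Y)=\frac1{2\pi i}\oint R[P,Y]R\,dz$. Then $I(Y)$ is off-diagonal with respect to $P$, and $[h,I(Y)]=PYQ+QYP$. By \eqref{weights}, $I$ is bounded on $\gA_{r'}$, uniformly for $r'\le r_0$.

Suppose that \eqref{rec} holds up to order $l-1$. Set $Y=[x,\Pi_{l-1}]$ and $G=\sum_{i=1}^{l-1}\Pi_i\Pi_{l-i}$. For the polynomial $X=\sum_{i<l}F^i\Pi_i$ in a variable $F$ we have
\[
X^2-X=F^lG+O(F^{l+1}),\qquad[h+Fx,X]=F^lY .
\]
Commute the first identity with $X$, and then with $h+Fx$. At order $F^l$ this gives $[P,G]=0$ and $[h,G]=PYP-QYQ$. It follows that
\[
\Pi_l=-I(Y)+(Q-P)G
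\]
satisfies \eqref{rec}. It is Hermitian, since $Y$ is anti-Hermitian and $G$ is Hermitian.

Fix $N$, and let $b_l$ be the norm of $\Pi_l$ in $\gA_{r_l}$, where $r_l=r_0(1-l/2N)$. Cauchy's estimate gives, for $1\le l\le N$,
\[
b_l\le CNb_{l-1}+C\sum_{i=1}^{l-1}b_ib_{l-i}.
\]
So the numbers $b_l/N^l$ are majorised by the Taylor coefficients of the solution of $y=Cz(b_0+y)+Cy^2$, $y(0)=0$. This solution is analytic at $0$ and does not depend on $N$. Hence $\|\Pi_N\|_{(2r)}\le(CN)^N$. One more application of Cauchy's estimate gives \eqref{gevrey}.
\end{proof}

\section{Transport of a band by a travelling wave}\label{S:pump}

Let $\Phi$ be continuous, polynomially bounded and subject to \eqref{slope}. In case (S) assume that it is bounded below, and in case (D) that it is smooth. Then $H_c=H_0+\Phi$ is essentially self-adjoint on $C_0^\infty$. Let $U_c(t,s)$ be the propagator of $H_c+\beta W(x-\omega t)$, and $U_c=U_c(T,0)$. Write $\tau_\theta=e^{-i\theta p}$ for the translation by $\theta$.

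Choose $\eta\in C_0^\infty(\R)$ such that its translates $\eta_n(x)=\eta(x-2\pi n)$ sum to $1$.

\begin{prop}\label{P:pump}
There are a bounded sequence $X_n\in\gA_r$ and an orthogonal projection $\Pi$ with the following properties.
\begin{itemize}
\item[(a)] $\Pi\equiv A\equiv A^2$, where $A=\sum_{n\ge n_0}X_n\eta_n$.
\item[(b)] $U_c(t,0)^*\tau_{\omega t}\Pi\tau_{\omega t}^*U_c(t,0)-\Pi$ is of trace class, and continuous in the trace norm for $t\in[0,T]$.
\item[(c)] $U_c^*\Pi U_c-\Pi$ is of trace class, with trace $m$.
\end{itemize}
\end{prop}

\begin{proof}
Put $F_n=\Phi'(2\pi n)$ and $N_n=\lceil3\log n\rceil$. By \eqref{slope}, $\sum|F_{n+1}-F_n|<\infty$, and we can fix a large $n_0$ such that
\[
C_0(N_{n+1}+1)\max\{|F_n|,|F_{n+1}|\}\le e^{-1}\quad\text{for }n\ge n_0 .
\]
Set $X_n=\sum_{l\le N_n}F_n^l\Pi_l$ for $n\ge n_0$, and $X_n=0$ for $n<n_0$. Let $\Delta_n=X_n-X_{n-1}$. By \eqref{gevrey}, the $l$-th term of $X_n$ has norm at most $e^{-l}$ for $l\ge1$. Therefore $X_n\to P$ in $\gA_r$. Moreover \eqref{rec} and \eqref{gevrey} give, for $n\ge n_0$,
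\begin{gather*}
\|\Delta_{n+1}\|_{(r)}\le C|F_{n+1}-F_n|+n^{-3},\qquad\|X_n^2-X_n\|_{(r)}\le N_n^2n^{-3},\\
\|[h+F_nx,X_n]\|_{(r)}=|F_n|^{N_n+1}\|[x,\Pi_{N_n}]\|_{(r)}\le n^{-3}.
\end{gather*}
All three sequences are summable.

(a) With $\zeta_n=\sum_{j\ge n}\eta_j$ we have $A=\sum_n\Delta_n\zeta_n$. So $A$, $pA$ and $Ap$ are bounded. By \eqref{decay}, $\|[\Delta_n,\zeta_n]\|_1\le C\|\Delta_n\|_{(r)}$, and hence $A^*\equiv A$. Next,
\[
A^2-A=\sum_{j,n}(X_j-X_n)\,\eta_jX_n\eta_n+\sum_n(X_n^2-X_n)\eta_n .
\]
The terms of the double sum have trace norm at most $C\|X_j-X_n\|_{(r)}e^{-\kappa|j-n|}$. This is summable because $\sum\|\Delta_n\|_{(r)}<\infty$. Thus $A^2\equiv A$. Let $\Pi$ be the spectral projection of $(A+A^*)/2$ for the interval $(1/2,\infty)$. Then $\Pi\equiv A$.

(b) For $0\le\theta\le2\pi$ put $h_\theta=h+\Phi(x+\theta)$ and
\[
\rho_n(x)=\Phi(x+\theta)-\Phi(2\pi n+\theta)-F_n(x-2\pi n).
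\]
In the sense of forms on $C_0^\infty$,
\[
[h_\theta,A]=\sum_n[h+F_nx,X_n]\eta_n+\sum_n\Delta_n[h,\zeta_n]+\sum_n[\rho_n,X_n]\eta_n .
\]
The first sum converges in the trace norm. So does the second, by \eqref{decay}, since $[h,\zeta_n]$ has order at most one and compactly supported coefficients.

For the third sum let $s_l$ be the maximum of $|\Phi''|$ on the $l$-th cell. On the $j$-th cell, if $|j-n|\le n/2$,
\[
|\rho_n|\le C(1+|j-n|)\sum_{|l-n|\le|j-n|+2}s_l .
\]
If $|j-n|>n/2$ then $|\rho_n|\le C|j-n|^C$. After multiplication by $e^{-\kappa|j-n|}$ these bounds are summable over $j$ and $n$. Hence $\sup_\theta\|[h_\theta,A]\|_1<\infty$.

The family $A(t)=\tau_{\omega t}A\tau_{\omega t}^*$ is strongly $C^1$, and
\[
A'(t)+i[H_c+\beta W(x-\omega t),A(t)]=i\tau_{\omega t}[h_{\omega t},A]\tau_{\omega t}^* .
\]
This form identity extends from $C_0^\infty$ to the domain of $H_c$. We integrate it in the interaction picture, where the generator is bounded. The result is (b) with $A$ in place of $\Pi$. Conjugation of the trace class operator $\Pi-A$ by a strongly continuous unitary family is continuous in the trace norm, so (b) follows.

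(c) By \eqref{ass} the trace of the operator in (b) is an integer. It is continuous and vanishes at $t=0$, so it vanishes at $t=T$. Since $A-\tau_{2\pi}A\tau_{2\pi}^*=\sum_n\Delta_n\eta_n$ is of trace class, we obtain
\[
\Tr(U_c^*\Pi U_c-\Pi)=\Tr(\Pi-\tau_{2\pi}\Pi\tau_{2\pi}^*)=\sum_n\int_0^1\Tr\Delta_n(k)\,dk=m .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:wave}]
Apply Proposition \ref{P:index} to case (S), with $U=U_c$, $J=1$ and $Q_N=1_{\{x\le cN\}}$. By (a) and \eqref{decay} we have $\|Q_N\Pi\|_2^2\le C(1+cN)$, which is at most $\delta N$ for small $c$ and large $N$.
\end{proof}

\section{Embedding of the pump into a discrete spectrum}\label{S:embed}

Fix $b$ with $1<b<a/2$, and $v>0$. We now use model (D) with
\[
\Phi(x)=x\,\big(\log(4+x^2)\big)^{-b}.
\]
This function is holomorphic in the strip $|\Im x|\le1$, and $\Phi'$ is bounded there. As $x\to+\infty$ we have $\Phi'(x)\asymp(\log x)^{-b}$ and $\Phi''(x)=O(x^{-1}(\log x)^{-b-1})$. So \eqref{slope} holds.

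Call an increasing sequence $e_n\to\infty$ \emph{admissible} if $e_{n+1}-e_n\asymp(\log e_n)^{-a}$.

\begin{prop}\label{P:embed}
Let $\{\varphi_n^+,\varphi_n^-\}$ be an orthonormal system of eigenvectors of $H$ whose eigenvalues form two admissible sequences $e_n^\pm$. There is a bounded map $J$ from $L^2(\R,\C^2)$ to its closed span, independent of $\beta$ and $\omega$, such that $Z=HJ-JH_c$ is bounded on $C_0^\infty$ and the following holds. For all $\beta\ne0$ and $0<\omega<v$, the projection $\Pi$ of Proposition \ref{P:pump} satisfies
\[
\sup_{0\le\theta\le2\pi}\big(\|(J^*J-1)\tau_\theta\Pi\|_1+\|Z\tau_\theta\Pi\|_1\big)<\infty .
\]
\end{prop}

\begin{proof}
\emph{Coherent states.} Let $\Psi$ be a real primitive of $\Phi$. For $\gamma=(y,E,\pm)$ define, in the component $\sigma_3=\pm1$,
\[
g_\gamma(x)=\pi^{-1/4}\exp\Big(-\frac{(x-y)^2}2\pm\frac iv\big(Ex-\Psi(x)\big)\Big).
\]
The map $(\CC f)(\gamma)=\langle g_\gamma,f\rangle$ is an isometry into $L^2(d\gamma)$, where $d\gamma=dy\,dE/2\pi v$, summed over the signs. In the spectral representation of $\pm vp+\Phi$, given by a gauge transformation and the Fourier transformation, $g_\gamma$ becomes
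\[
\hat g_\gamma(\lambda)=(\pi v^2)^{-1/4}\exp\Big(-\frac{(\lambda-E)^2}{2v^2}\pm\frac iv(E-\lambda)y\Big).
\]
Choose $a'\in(2b,a)$. Let $\mu^\pm=\sum_n\mu_n^\pm\delta_{e_n^\pm}$ be the measures given by Lemma \ref{L:quad} in Appendix A. We sample $\hat g_\gamma$ at the eigenvalues:
\[
w_\gamma=\sum_n\sqrt{\mu_n^\pm}\,\hat g_\gamma(e_n^\pm)\,\varphi_n^\pm .
\]
These vectors are uniformly bounded, and direct differentiation gives
\begin{equation}\label{same}
H_cg_\gamma=(E\pm iv\partial_y)g_\gamma,\qquad Hw_\gamma=(E\pm iv\partial_y)w_\gamma .
\end{equation}

\emph{Comparison of scalar products.} For a large $y_0$ put
\begin{align*}
\Gamma&=\{\gamma;\ y\ge y_0,\ |E-\Phi(y)|\le2(\log y)^b\},\\
\Gamma_0&=\{\gamma;\ y\ge y_0+1,\ |E-\Phi(y)|\le(\log y)^b\}.
\end{align*}
We claim that for $\gamma,\gamma'\in\Gamma$ and $Y=\max\{y,y'\}$,
\begin{equation}\label{gram}
q(\gamma,\gamma'):=\langle w_\gamma,w_{\gamma'}\rangle-\langle g_\gamma,g_{\gamma'}\rangle=O(Y^{-N})\quad\text{for every }N .
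\end{equation}
For opposite signs $q$ vanishes. For equal signs, with $\bar E=(E+E')/2$ and $s=\pm(y-y')/v$,
\[
|q|=\frac{e^{-(E-E')^2/4v^2}}{\sqrt\pi\,v}\,\Big|\int e^{is\lambda}e^{-(\lambda-\bar E)^2/v^2}\big(d\mu^\pm(\lambda)-d\lambda\big)\Big| .
\]
The integral is bounded. So if $|E-E'|\ge(\log Y)^b$, the first factor gives \eqref{gram}. Otherwise $|\Phi(y)-\Phi(y')|\le5(\log Y)^b$. Since $\Phi'\ge c(\log Y)^{-b}$ on $[y_0,Y]$, this implies $|s|\le C(\log Y)^{2b}$. Also $\bar E\asymp\Phi(Y)$ for large $Y$. Lemma \ref{L:quad} then gives \eqref{gram}.

\emph{Definition of $J$.} By \eqref{gram}, $q$ is bounded and integrable on $\Gamma\times\Gamma$. Hence $\mathcal SF=\int_\Gamma F(\gamma)w_\gamma\,d\gamma$ defines a bounded operator on $L^2(\Gamma)$. Choose a smooth real function $\vartheta$, supported in $\Gamma$ and equal to $1$ on $\Gamma_0$, with $\vartheta$ and $\partial_y\vartheta$ bounded. Set
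\[
J=\mathcal S\vartheta\CC,\qquad\Theta=\CC^*\vartheta\CC .
\]
Then
\[
J^*J-\Theta^2=\iint\vartheta(\gamma)\vartheta(\gamma')q(\gamma,\gamma')\,|g_\gamma\rangle\langle g_{\gamma'}|\,d\gamma\,d\gamma'
\]
is of trace class. If $f\in C_0^\infty$, then $\CC f$ and $\partial_y\CC f$ decay rapidly. So \eqref{same} and an integration by parts in $y$ give
\[
Z=\mathcal S\,(\mp iv\,\partial_y\vartheta)\,\CC ,
\]
which is bounded. Furthermore $\Theta^2-1=(\Theta+1)\CC^*(\vartheta-1)\CC$, and $\Pi\equiv A^2$. It therefore remains to bound $\|u\,\CC\tau_\theta A^2\|_1$ for a bounded function $u$ which vanishes on $\Gamma_0$.

\emph{Localisation in phase space.} Let $f$ be a column of the kernel of $\tau_\theta A$ at the point $x'$. It vanishes if $x'$ is below a fixed constant. By \eqref{holo}, $f$ is holomorphic and $|f(x)|\le Ce^{-\kappa|\Re x-x'|}$ for $|\Im x|\le\sigma/2$. For real $x$ and $|s|\le1$,
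\[
\Im\big(E(x+is)-\Psi(x+is)\big)=s(E-\Phi(y))+O(1+|x-y|).
\]
Shifting the contour in $\langle g_\gamma,f\rangle$ by $i\sigma/2$ in the favourable direction gives
\[
|\langle g_\gamma,f\rangle|\le C\exp\Big(-\kappa|y-x'|-\frac\sigma{2v}|E-\Phi(y)|\Big).
\]
Let $x'$ be large. Outside $\Gamma_0$, either $y<x'/2$ or $|E-\Phi(y)|\ge(\log(x'/2))^b$. Since $b>1$, the norm $\|u\,\CC f\|$ decays faster than any power of $x'$. So $\sum_n\|u\,\CC\tau_\theta A\chi_n\|_2$ is bounded uniformly in $\theta$. Also $\sup_n\|\chi_nA\|_2<\infty$ by \eqref{decay}. The identity $A^2=\sum_n(A\chi_n)(\chi_nA)$ completes the proof.
\end{proof}

\section{Proof of Theorem \ref{T:main}}\label{S:proof1}

Start from a large eigenvalue $e_1$ of $H$, and let $e_{n+1}$ be the least eigenvalue not smaller than $e_n+(\log e_n)^{-a}$. By \eqref{gap} this sequence is admissible. Choose a normalised eigenvector for each $e_n$. Split the indices into the progressions $\{2^j(2i-1);\ i\in\N\}$, $j\ge0$. Each of them gives an admissible subsequence.

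Assign two of these subsequences to each $v\in\N$, and let $\HH_v$ be the span of their eigenvectors. The subspaces $\HH_v$ are mutually orthogonal and reduce $H$. Let $J_v$ and $Z_v$ be given by Proposition \ref{P:embed}, and put $c_v=(1+\|J_v\|)^{-2}$. Define
\[
V_1=\bigoplus_vc_vJ_v\,\sigma_1\cos x\,J_v^*,\qquad V_2=\bigoplus_vc_vJ_v\,\sigma_1\sin x\,J_v^*,
\]
with both operators equal to zero on the orthogonal complement of $\bigoplus_v\HH_v$.

Fix $\beta\ne0$ and $\omega>0$, and let $v>\omega$. On $\HH_v$ we have
\[
V(\theta)=\beta'J_vW(x-\theta)J_v^*,\qquad\beta'=\beta c_v .
\]
Let $U_c$ and $\Pi$ belong to model (D) with coupling $\beta'$. The operator
\begin{align*}
Z(t)&=(H+V(\omega t))J_v-J_v\big(H_c+\beta'W(x-\omega t)\big)\\
&=Z_v+\beta'J_vW(x-\omega t)(J_v^*J_v-1)
\end{align*}
is bounded. By Proposition \ref{P:embed}, $\|Z(t)\tau_{\omega t}\Pi\|_1$ is bounded on $[0,T]$. By Proposition \ref{P:pump}(b), the same is then true of $\|Z(t)U_c(t,0)\Pi\|_1$. Duhamel's formula gives
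\[
(UJ_v-J_vU_c)\Pi=-i\int_0^TU(T,t)Z(t)U_c(t,0)\Pi\,dt\equiv0 .
\]
Also $(J_v^*J_v-1)\Pi\equiv0$. By Propositions \ref{P:pump}(c) and \ref{P:index}, $U$ has a wandering vector in the invariant subspace $\HH_v$. This holds for all $v>\omega$, which proves (i).

For (ii) fix one such $v$. Let $Q_N$ be the spectral projection of $H$ for $(-\infty,E_N]$, where $E_N=cN(\log N)^{-a}$. The subspace $\HH_v$ contains $O(E(\log E)^a)$ levels below $E$. Hence $\|Q_NJ_v\Pi\|_2^2\le CcN$ for large $N$. For small $c$ we obtain \eqref{escape}, and (ii) follows from $H-h_1\ge(E_N-h_1)(1-Q_N)$. \qed

\section{Proof of Theorem \ref{T:pure}}\label{S:proof2}

We use the subspaces $\HH_v$ as absorbing reservoirs. The argument combines Baire's theorem with spectral averaging in the manner of Simon and Wolff \cite{SW}.

Let $V^0$ be the perturbation just constructed, with $\beta\neq0$ so small that $\sum_ke^{|k|}\|\hat V^0_k\|<\varepsilon/2$. Let $\gB$ be the real Banach space of Hermitian families $B(\theta)=\sum_kB_ke^{ik\theta}$ with $\sum_ke^{|k|}\|B_k\|_1<\infty$. Write $\bK(B)$ and $U(B)$ for the operators belonging to $V=V^0+B$.

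By Duhamel's formula, $U(B)-U(0)$ is of trace class and depends continuously on $B$ in the trace norm. So by Lemma \ref{L:pearson}, $U(B)$ has a wandering vector for all $\omega$ and $B$. It suffices to show that, for a dense set of $B$, the singular spectrum is empty for almost every $\omega$.

\emph{Reduction to one vector.} Complete the eigenvectors chosen in Section \ref{S:proof1} to an orthonormal eigenbasis of $H$. For a basis vector $e$ let $\hat e\in\KK$ be the constant function $T^{-1/2}e$. For a compact interval $I\subset(0,\infty)$ set
\[
S(B)=\int_I\|P_{\rm s}(\bK(B))\hat e\|^2\,d\omega=\int_I\frac1T\int_0^T\|P_{\rm s}(U(B))\,U(0,t)e\|^2\,dt\,d\omega .
\]
By Corollary \ref{C:usc} and Fatou's lemma, $S$ is upper semicontinuous. We shall show that the open set $\{S<\epsilon\}$ is dense, for all $e$, $I$ and $\epsilon>0$. Baire's theorem then gives a dense set of $B$ on which $S$ vanishes for all $e$ and all $I$ with rational endpoints. For these $B$ we have $P_{\rm s}(U(B))=0$ for almost every $\omega$, as required.

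\emph{Coupling to the reservoirs.} Let $B^0$ be a trigonometric polynomial with finitely many nonzero matrix entries. Such elements are dense in $\gB$. Fix $\delta\in(0,1)$. Choose $v_0>\max I$ so large that $e$ and $B^0$ do not involve the subspaces $\HH_v$ with $v\ge v_0$. Then
\[
\bK(B^0)=\bK'\oplus\bigoplus_{v\ge v_0}\bK_v ,
\]
and the monodromy operator of each $\bK_v$ has a wandering vector for $\omega\in I$.

Let $\varphi_{v,i}$ be the basis vectors in $\HH_v$. For $L\in\N$ and a complex vector $\xi$ in the unit ball, put
\[
f_v(\theta)=\sum_{i\le L,\ |k|\le L}\xi_{vik}\,e^{ik\theta}\varphi_{v,i},\qquad v_0\le v<v_0+L .
\]
For $0\le s\le\delta$ and $g>0$ set
\[
B_{s,g}=B^0+s|e\rangle\langle e|+g\sum_v\big(|f_v\rangle\langle e|+|e\rangle\langle f_v|\big).
\]
Define $X_f:L^2([0,T])\to\KK$ by $(X_fu)(t)=u(t)f(\omega t)$, and put
\[
G(z)=X_e^*(\bK'-z)^{-1}X_e,\qquad\Sigma(z)=\sum_vX_{f_v}^*(\bK_v-z)^{-1}X_{f_v} .
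\]
For $\Im z>0$ the Schur complement formula gives
\begin{equation}\label{schur}
X_e^*(\bK(B_{s,g})-z)^{-1}X_e=\big(1+G(z)(s-g^2\Sigma(z))\big)^{-1}G(z).
\end{equation}

Call $\lambda\in\R$ \emph{good} if the norm limits $G=G(\lambda+i0)$ and $\Sigma=\Sigma(\lambda+i0)$ exist, and $1+G(s-g^2\Sigma)$ is invertible for all $s\in[0,\delta]$. This is a Borel condition on $(\omega,\lambda,\xi,g)$. We claim the following.
\begin{itemize}
\item[$(*)$] Fix $\omega\in I$. For almost every $\lambda$, for all large $L$ and almost every $\xi$, the point $\lambda$ is good for all small $g>0$.
\end{itemize}

\emph{Proof of $(*)$.} By Lemma \ref{L:bv} in Appendix B, for almost every $\lambda$ the limits exist, are compact and have nonnegative imaginary parts. Let $\UU$ be the span of the kernels of $1+sG$, $0\le s\le\delta$. Its dimension $n$ is finite, because $G$ is compact.

The same lemma gives functionals $\ell_{vik}$ such that
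\[
\Im\langle u,\Sigma u\rangle\ge\sum_v\Big|\sum_{i,k}\xi_{vik}\ell_{vik}(u)\Big|^2 .
\]
For each fixed $v$ they have no common nonzero null vector. Let $L\ge n$ be large. For each of the first $n$ values of $v$, the functionals with $i,|k|\le L$ span the dual of $\UU$. So for almost every $\xi$ the $n$ corresponding linear combinations are independent on $\UU$. Then $\Im\langle u,\Sigma u\rangle>0$ for all nonzero $u\in\UU$.

Suppose that $\lambda$ fails to be good along a sequence $g_j\to0$. There are then $s_j\in[0,\delta]$ and unit vectors $u_j$ with
\[
u_j=-Gw_j,\qquad w_j=(s_j-g_j^2\Sigma)u_j .
\]
Computing $\Im\langle w_j,u_j\rangle$ in two ways gives
\[
0\le g_j^2\Im\langle u_j,\Sigma u_j\rangle=-\Im\langle w_j,Gw_j\rangle\le0 .
\]
By compactness of $G$, a subsequence of $u_j$ converges to a unit vector $u\in\UU$, and $\Im\langle u,\Sigma u\rangle=0$. This contradiction proves $(*)$.

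\emph{Averaging in $s$.} Let $\nu_s$ be the spectral measure of $\hat e$ for $\bK(B_{s,g})$. By \eqref{schur}, its Borel transform has a finite boundary value at every good point. So its singular part is carried by the set $\mathcal N_\omega$ of points that are not good. This set does not depend on $s$.

The coefficient of $s$ in $\bK(B_{s,g})$ is a projection whose range contains $\hat e$. The spectral averaging bound \cite[\S4]{CH} therefore gives $\int_0^\delta\nu_s(\mathcal N)\,ds\le C|\mathcal N|$ for every Borel set $\mathcal N$, with an absolute constant. As long as the term with $g$ has norm at most $\delta$ in $\gB$, the norm of $\bK(B_{s,g})\hat e$ is bounded. So $\nu_s$ gives mass at most $C/R^2$ to the complement of $[-R,R]$. Hence
\[
\frac1\delta\int_0^\delta S(B_{s,g})\,ds\le\frac C{R^2}+\frac C\delta\int_I\big|\mathcal N_\omega\cap[-R,R]\big|\,d\omega .
\]
Choose $R$ so that the first term is less than $\epsilon/2$. By $(*)$ and Fatou's lemma, the mean of the second term over $\xi$ tends to zero as first $g\to0$ and then $L\to\infty$. Thus suitable $L$, $g$, $\xi$ and $s$ give $S(B_{s,g})<\epsilon$, with $B_{s,g}$ within $2\delta$ of $B^0$. This proves the density, and the theorem. \qed

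\section{Concluding remarks}\label{S:concl}

In the KAM method a frequency is kept or discarded according to the size of the divisors $k\omega-h_m+h_n$. No such divisor occurs above. The instability comes from the integer $m$ in Proposition \ref{P:pump}, which is positive for all admissible $\beta$ and $\omega$. The construction needs only enough levels in each energy window to reproduce a continuous model up to a trace class error.

The exponent $2$ in \eqref{gap} has two sources. The slope $\Phi'$ must be small compared with $1/\log x$ for the tunnelling to be summable. The region $\Gamma$ must have a width large compared with $\log x$ to contain the band. We do not know the optimal exponent. Constant gaps, and gaps shrinking more slowly than in \eqref{gap}, are not decided here.

The perturbations in Theorems \ref{T:main} and \ref{T:pure} are bounded operators, as in \cite{How89,DS}. They need not be potentials, and we do not claim that they are finite in the stronger matrix norm of \cite{DLSV}. For $-\partial_x^2+|x|^\gamma$ we obtain a bounded potential when $\gamma<1$, but only a bounded operator when $1\le\gamma<2$. We also do not know whether ``almost every'' in Theorem \ref{T:pure} can be replaced by ``every''.

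\section*{Appendix A. A quadrature formula}

The proof below adapts the iterative method of irregular sampling \cite{FG} to a variable bandwidth.

\begin{lem}\label{L:quad}
Let $\{e_n\}$ be admissible and $2<a'<a$. There is a measure $\mu=\sum\mu_n\delta_{e_n}$, with $\mu_n\ge0$ and with uniformly bounded mass on unit intervals, such that for all $v>0$ and $N$
\[
\Big|\int e^{is\lambda}e^{-(\lambda-E)^2/v^2}\big(d\mu(\lambda)-d\lambda\big)\Big|\le C_{v,N}E^{-N}
\]
whenever $E\ge2$ and $|s|\le(\log E)^{a'}$.
\end{lem}

\begin{proof}
Put $I_n=[e_n,e_{n+1})$ and $L_n=4(\log e_n)^{a'}$. Then $L_n|I_n|\to0$. Let $\rho$ be a real Schwartz function whose Fourier transform equals $1$ on $[-1,1]$, with $\int\rho=1$. Put $\rho_n(\lambda)=L_n\rho(L_n\lambda)$. For $f\in L^\infty(\R)$ define
\[
(Rf)(\lambda)=\sum_{n\ge n_1}\int_{I_n}f(\lambda')\big(\rho_n(e_n-\lambda)-\rho_n(\lambda'-\lambda)\big)\,d\lambda' .
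\]
The mean value theorem gives
\[
|Rf(\lambda)|\le C\|f\|_\infty\sup_{n\ge n_1}\big(L_n|I_n|\big)\sum_{n\ge n_1}\int_{I_n}\frac{L_n\,d\lambda'}{(1+L_n|\lambda'-\lambda|)^2}.
\]
The last sum is bounded uniformly in $\lambda$. Indeed, for $|\lambda'-\lambda|\le1$ the numbers $L_n$ that occur are comparable, and elsewhere the integrand is at most $|\lambda'-\lambda|^{-2}$. So $\|R\|\le1/2$ for large $n_1$.

The solution of $f+Rf=1$ is real and has norm at most $2$. Hence $f=1-Rf$ takes values in $[0,2]$. Set $\mu_n=\int_{I_n}f$ for $n\ge n_1$, and $\mu_n=0$ otherwise.

Let $g$ be the integrand in the statement, and $r_n=g-g*\rho_n$. From $1=f+Rf$ we get
\[
\int g\,(d\mu-d\lambda)=\sum_{n\ge n_1}\int_{I_n}f(\lambda')\big(r_n(e_n)-r_n(\lambda')\big)\,d\lambda'-\int_{-\infty}^{e_{n_1}}gf\,d\lambda .
\]
We may assume that $E$ is large. The last integral is $O(E^{-N})$. If $E/2\le e_n\le2E$, then $L_n-|s|\ge(\log E)^{a'}$. The Fourier transform of $g$ is a Gaussian centred at $s$, so $\|r_n\|_\infty\le C\exp(-c(\log E)^{2a'})$. For the other $n$, the points $\lambda'$ of $I_n$ satisfy $|\lambda'-E|\ge E/3$ and $|r_n(\lambda')|\le C_N|\lambda'-E|^{-N-1}$. Summation gives the claim.
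\end{proof}

\section*{Appendix B. Boundary values of Floquet resolvents}

\begin{lem}\label{L:bv}
Fix $\omega>0$, and let $\bK$ and $X_f$ be as in Sections \ref{S:main} and \ref{S:proof2}.
\begin{itemize}
\item[(a)] For continuous $f$ and almost every $\lambda$, the limit $M_f(\lambda)=X_f^*(\bK-\lambda-i0)^{-1}X_f$ exists in the Hilbert--Schmidt norm, and $\Im M_f(\lambda)\ge0$.
\item[(b)] Suppose that $U$ has a wandering vector, and let $\{\varphi_i\}$ be an orthonormal basis of $\HH$. For almost every $\lambda$ there are bounded functionals $\ell_{ik}$ on $L^2([0,T])$, with no common nonzero null vector, such that for all finite sums $f=\sum\xi_{ik}e^{ik\theta}\varphi_i$ the limit exists and
\[
\Im\langle u,M_f(\lambda)u\rangle\ge\Big|\sum\xi_{ik}\ell_{ik}(u)\Big|^2 .
\]
\end{itemize}
\end{lem}

\begin{proof}
For $\Im z>0$ and periodically extended $F$,
\[
\big((\bK-z)^{-1}F\big)(t)=i\int_{-\infty}^te^{iz(t-t')}U(t,t')F(t')\,dt' .
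\]
Splitting the integral into periods gives
\[
X_f^*(\bK-z)^{-1}X_f=ie^{izt}\Big(Y_0+Y^*\sum_{n\ge1}(e^{izT}U)^n\,Y\Big)e^{-izt}.
\]
Here $Yu=\int_0^TU(0,t)f(\omega t)u(t)\,dt$, and $Y_0$ is the Volterra operator with $Y_0+Y_0^*=Y^*Y$. Both are Hilbert--Schmidt. By the Birman--Entina theorem \cite[Chap.~6, \S1]{Yaf}, a resolvent sandwiched between Hilbert--Schmidt operators has boundary values almost everywhere in the Hilbert--Schmidt norm. This proves (a). By polarisation, one null set serves for all finite sums in (b). We also obtain
\[
\Im M_f(\lambda)=\frac12\,e^{i\lambda t}\lim_{\eta\downarrow0}Y^*\Big(\sum_{n\in\Z}e^{-|n|\eta T}(e^{i\lambda T}U)^n\Big)Y\,e^{-i\lambda t}.
\]

Let $\psi$ be wandering, and put $(\mathcal Fw)(\lambda)=\sum_ne^{-in\lambda T}\langle U^n\psi,w\rangle$. This maps $\HH$ onto $L^2(\R/\omega\Z)$, and $\mathcal FU=e^{-i\lambda T}\mathcal F$. The sum in the last display is a positive function of $U$, namely a Poisson kernel. Its quadratic form at $w$ dominates the Poisson integral of $|\mathcal Fw|^2$. By Jensen's inequality it therefore dominates the squared modulus of the Poisson integral of $\mathcal Fw$.

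Set $\alpha_i(t,\lambda)=(\mathcal FU(0,t)\varphi_i)(\lambda)$. For almost every $\lambda$, the Poisson integrals of $\alpha_i$ converge in $L^2(dt)$. This gives the inequality in (b), with
\[
\ell_{ik}(u)=2^{-1/2}\int_0^Te^{i(k\omega-\lambda)t}\alpha_i(t,\lambda)u(t)\,dt .
\]
For each $t$, the functions $\alpha_i(t,\cdot)$ span a dense subspace of $L^2(\R/\omega\Z)$. So for almost every $(t,\lambda)$ they do not all vanish. If all $\ell_{ik}(u)$ are zero, then $\alpha_i(t,\lambda)u(t)=0$ for all $i$ and almost every $t$. Hence $u=0$.
\end{proof}

\end{document}
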